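\documentclass[oneside]{amsart}
\usepackage[letterpaper,body={14.6cm,22.5cm}]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Sharp bounds for class-preserving automorphisms of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group of nilpotency class $c\ge 3$, minimally generated by $d$ elements, and let $\Aut_c(G)$ be its group of class-preserving automorphisms. Yadav proved that $|\Aut_c(G)|<|\gamma_2(G)|^d$ unless $d=2$. We show that $|\Aut_c(G)|\le |\gamma_2(G)|^d/p^{d-2}$ always, and that $|\Aut_c(G)|\le |\gamma_2(G)|^d/p^{(d-2)(c-2)}$ if $G$ is metabelian or $d>3(c-2)$. The first bound is attained for all $p$ and $d$. The second is attained for all $p$, $d$ and $c$, except possibly when $p=2$, $c=4$ and $d\ge 4$ is even. For $d\ge 5$ we characterize the metabelian groups attaining it. As an application, a finite group $G$ with $|\Aut_c(G)|>|\gamma_2(G)|^{d(G)}/2^{d(G)-2}$ is nilpotent of class at most $2$.
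\end{abstract}
\maketitle

\section{Introduction}

We study how the nilpotency class of a finite group $G$ limits the order of $\Aut_c(G)$, the group of those automorphisms which send every element to one of its conjugates. Let $d=d(G)$ be the least number of generators of $G$. A class-preserving automorphism moves each generator inside its coset of the commutator subgroup $\gamma_2(G)$, and so
\begin{equation}\label{basic}
|\Aut_c(G)|\le|\gamma_2(G)|^d .
\end{equation}

Equality holds in \eqref{basic} for many groups of class $2$, among them all Camina $p$-groups of that class \cite[Theorem 5.2]{Y07}. For $p$-groups of class at least $3$ the case of equality was settled by Yadav \cite[Theorem D]{Y14}. He proved that it forces $d=2$, and he determined the $2$-generator groups which occur. When $d\ge3$, his theorem thus improves \eqref{basic} by a single factor $p$, whatever $d$ and the class may be. This leaves the following problem.

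\medskip
\noindent{\bf Problem.} For given $p$, $d$ and class $c\ge3$, find the largest possible value of $|\Aut_c(G)|/|\gamma_2(G)|^d$, and describe the groups which attain it.
\medskip

Our main theorem, proved in Section 5, shows that the loss in \eqref{basic} is exponential.

\begin{thma}
Let $G$ be a finite $p$-group of nilpotency class $c\ge3$, and let $d=d(G)$.

{\rm (i)} We have $|\Aut_c(G)|\le|\gamma_2(G)|^d/p^{d-2}$.

{\rm (ii)} If $G$ is metabelian, or if $d>3(c-2)$, then
\begin{equation}\label{main}
|\Aut_c(G)|\le\frac{|\gamma_2(G)|^d}{p^{(d-2)(c-2)}}.
\end{equation}

{\rm (iii)} For every $G$, the inequality \eqref{main} holds with $c$ replaced by the class of $G/G''$. It also holds with $c$ replaced by any integer $c'$ such that $3\le c'\le c$ and $d>3(c'-2)$.
\end{thma}

Part (i) already contains \cite[Theorem D(i)]{Y14}. The other two parts of that theorem describe equality in \eqref{main} for $d=2$. Our next result is their counterpart for metabelian groups with $d\ge5$. Here $[g,G]$ is the set of commutators $[g,t]$ with $t\in G$, and $\Z_2(G)$ is the second center.

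\begin{thmb}
Let $G$ be a finite metabelian $p$-group of class $c\ge3$ with $d(G)\ge5$, and put $Y=\gamma_2(G)\cap\Z(G)$. Then equality holds in \eqref{main} if and only if

{\rm (a)} $|\gamma_2(G):Y|=p^{c-2}$;

{\rm (b)} $|G:\Z_2(G)|=p^{2(c-2)}$;

{\rm (c)} $Y^m\subseteq[x^mu,G]$ for all $x\in G-\Phi(G)$, $u\in\gamma_2(G)$ and $m\ge1$.

\noindent In that case every class-preserving automorphism of $G$ is a product of an inner automorphism and a central automorphism.
\end{thmb}

If $Y$ has exponent $p$, then (c) says that $Y\subseteq[x,G]$ for all $x\notin\Phi(G)$. This is a relative form of the Camina-type condition of \cite{Y14}. For $d\ge7$, Theorem A(iii) shows that equality in Theorem A(i) forces $c=3$. Groups of class $3$ are metabelian, so Theorem B then describes all groups attaining that bound.

Groups of affine maps of finite local rings show that the exponent in \eqref{main} is the right one. One of them is the holomorph of the cyclic group of order $8$, which is Wall's example \cite{Wall} of a group with a non-inner class-preserving automorphism.

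\begin{thmc}
Let $p$ be a prime, $d\ge2$ and $c\ge3$, and exclude the case where $p=2$, $c=4$ and $d\ge4$ is even. Then equality holds in \eqref{main} for some finite metabelian $p$-group $G$ of class $c$ with $d(G)=d$.
\end{thmc}

We do not decide whether equality can occur in the excluded case. We also leave open whether \eqref{main} holds, with $c$ the full class of $G$, for non-metabelian groups with $3\le d\le3(c-2)$.

Our last result concerns arbitrary finite groups.

\begin{thmd}
Let $G$ be a finite group with $\gamma_3(G)\ne1$, and let $d=d(G)$.

{\rm (i)} We have $|\Aut_c(G)|\le|\gamma_2(G)|^d/2^{d-2}$.

{\rm (ii)} If $G$ is not nilpotent, then \eqref{basic} is strict. If moreover $d\ge3$, then $|\Aut_c(G)|\le2|\gamma_2(G)|^d/3^{d-1}$.

\noindent Both bounds are attained for every $d\ge3$.
\end{thmd}

Yadav \cite{Y10} records that no non-nilpotent group satisfies $|G/\Z(G)|=|\gamma_2(G)|^{d(G/\Z(G))}$, and asks in \cite[Problem 2]{Y10} for the non-nilpotent groups with equality in \eqref{basic}. By Theorem D(ii) there are none.

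The proof of Theorem A starts from an idea in \cite[Section 10]{Y14}, credited there to Dade: an automorphism is constrained by its effect on commutators. We count these constraints along the whole upper central series. The count is made in a generic basis, by a filtration argument modelled on Cartan's inequality for the prolongation of a tableau \cite[Chapter IV]{BCG}. We use neither the structure theory of Camina-type groups nor machine computation.

Sections 2 and 3 contain notation and preliminary lemmas. Section 4 reduces Theorem A to linear algebra, and Section 5 completes its proof. Theorems B, C and D are proved in Sections 6, 7 and 8.

\section{Notation}

We put $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. The terms of the lower and upper central series of $G$ are abbreviated to $\gamma_i$ and $\Z_i$, with $\Z_i=1$ for $i\le0$. Recall that $[\Z_i,\gamma_j]\le\Z_{i-j}$. In a metabelian group we have
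\begin{equation}\label{met}
[w,a,b]=[w,b,a]\quad\text{and}\quad[a,b,t][b,t,a][t,a,b]=1
\end{equation}
for all $w\in\gamma_2$ and $a,b,t\in G$. For a subgroup $H$, the subgroup generated by the $m$-th powers of its elements is $H^m$.

We write $A=\Aut_c(G)$. For a normal subgroup $N$ of $G$, let $A(N)$ be the group of all $\alpha\in A$ which act trivially on $G/N$. For a finite $p$-group $G$ we define $\delta(G)$ by
\[|\Aut_c(G)|=|\gamma_2(G)|^{d(G)}p^{-\delta(G)}.\]
So \eqref{main} reads $\delta(G)\ge(d-2)(c-2)$. The composition length of a module $B$ is $\ell(B)$. For a finite abelian $p$-group it equals $\log_p|B|$.

\section{Preliminary results}

The first lemma is a quantitative form of \cite[Lemma 4.3]{Y14}.

\begin{lemma}\label{quot}
Let the finite group $G$ be generated by $d$ elements, and let $N$ be normal in $G$. Then
\[\frac{|A|}{|\gamma_2|^d}\le\frac{|A(N)|}{|N\cap\gamma_2|^d}\cdot\frac{|\Aut_c(G/N)|}{|\gamma_2(G/N)|^d},\]
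and each factor on the right is at most $1$. Equality holds if and only if the natural map $A\to\Aut_c(G/N)$ is onto.
\end{lemma}
\begin{proof}
The natural map has kernel $A(N)$, and $|\gamma_2|=|N\cap\gamma_2|\,|\gamma_2(G/N)|$. An element of $A(N)$ moves each generator inside its coset of $N\cap\gamma_2$. This bounds the first factor, and \eqref{basic} bounds the second.
\end{proof}

In particular, if $G$ is a $p$-group and $N\le\gamma_2$, then $d(G/N)=d(G)$ and $\delta(G)\ge\delta(G/N)$.

\begin{lemma}\label{reduce}
Let $G$ be a finite $p$-group of class $c\ge3$. There is a normal subgroup $N\le\gamma_2$ such that $G/N$ has class $c$ and $\gamma_2(G/N)\cap\Z(G/N)$ is cyclic.
\end{lemma}
\begin{proof}
Take $N$ maximal among the normal subgroups of $G$ which lie in $\gamma_2$ and do not contain $\gamma_c$. Then $\gamma_c(G/N)$ is non-trivial, and it lies in every non-trivial subgroup of the abelian group $\gamma_2(G/N)\cap\Z(G/N)$.
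\end{proof}

From now until the end of Section 6, $G$ is a finite $p$-group of class $c\ge3$ with a minimal generating set $x_1,\dots,x_d$. Put
\[n=c-2,\qquad Y_k=\gamma_2\cap\Z_{k+1},\qquad Y=Y_0,\qquad W_k=Y_k/Y_{k-1},\qquad h_k=\ell(W_k).\]
Thus $Y_n=\gamma_2$, and $Y_k=1$ for $k<0$. Put $h=h_1+\dots+h_n$, so that $|\gamma_2:Y|=p^h$. Each $W_k$ is central in $G/Y_{k-1}$, and we write it additively.

Let $V=\mathbb Z^d$, with basis $e_1,\dots,e_d$, be mapped onto $G/\gamma_2$ by $e_i\mapsto x_i\gamma_2$. Since $[Y_k,\gamma_j]\le Y_{k-j}$, commutation induces biadditive maps
\[W_k\times V\to W_{k-1}\quad\text{and}\quad\gamma_j/\gamma_{j+1}\times W_k\to W_{k-j},\]
which we also denote by brackets. By the definition of the upper central series,
\begin{equation}\label{inj}
w\mapsto[w,\,\cdot\,]\ \text{ embeds }W_k\text{ in }\Hom(V,W_{k-1})\qquad(k\ge1).
\end{equation}
As $\gamma_2\not\le\Z_{c-2}$, we have $W_n\neq0$. Hence $h_k\ge1$ for $0\le k\le n$.

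Put $A_k=A(Y_k)$, so that $A_n=A$. For $\alpha\in A_k$, the map $g\mapsto g^{-1}\alpha(g)Y_{k-1}$ is a homomorphism $D_\alpha:G\to W_k$, which we also regard as an element of $\Hom(V,W_k)$. Class-preserving automorphisms act trivially on the central section $W_k$. Therefore $\alpha\mapsto D_\alpha$ is a homomorphism with kernel $A_{k-1}$. We denote its image by $E_k$.

\begin{lemma}\label{comm}
Let $\alpha\in A_k$ and $g_0,g_1,\ldots\in G$. Put $u_j=[g_0,\dots,g_j]$ and $v_j=u_j^{-1}\alpha(u_j)$. Then $v_j\in Y_{k-j}$, and for $j\ge1$ we have
\[v_j\equiv[v_{j-1},g_j]\,[u_{j-1},g_j^{-1}\alpha(g_j)]\pmod{Y_{k-j-1}}.\]
In particular, $\alpha$ fixes every element of $\gamma_{j+1}$ modulo $Y_{k-j}$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Write $u=u_{j-1}\in\gamma_j$, $v=v_{j-1}\in Y_{k-j+1}$, $g=g_j$ and $w=g^{-1}\alpha(g)\in Y_k$. Then
\[\alpha(u_j)=[uv,gw]=\bigl([u,w][u,g]^w\bigr)^v\,[v,w]\,[v,g]^w .\]
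Work modulo $Y_{k-j-1}$. The elements $[u,w]$ and $[v,g]$ lie in $Y_{k-j}$, and so are central. The element $w$ commutes with $[u,g]\in\gamma_{j+1}$. The element $v$ commutes with $\gamma_2$, which contains $w$ and $[u,g]$. Hence $\alpha(u_j)\equiv[u,g][v,g][u,w]$, as required.
\end{proof}

\section{Key results}

In this section we assume that $Y$ is cyclic. Let $1\le k\le n$. For $D\in\Hom(V,W_k)$ and $a_0,\dots,a_k\in V$, define $v_j\in W_{k-j}$ by
\begin{equation}\label{rec}
v_0=D(a_0),\qquad v_j=[v_{j-1},a_j]+[[a_0,\dots,a_{j-1}],D(a_j)],
\end{equation}
where $[a_0,\dots,a_{j-1}]$ is read in $\gamma_j/\gamma_{j+1}$. The element $v_k\in Y$ is additive in $D$ and in each $a_i$. So we obtain a homomorphism
\[\Delta_k:\Hom(V,W_k)\to\Hom(V^{\otimes(k+1)},Y),\qquad\Delta_k(D)(a_0,\dots,a_k)=v_k .\]
Let $K_k$ be its kernel, and put
\[s_k=(d-1)h_k-\ell(K_k).\]

\begin{prop}\label{key}
We have $\delta(G)\ge s_1+\dots+s_n$. If equality holds, then $|A_0|=|Y|^d$ and $K_k\le E_k$ for $1\le k\le n$.
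\end{prop}
\begin{proof}
Put $Q_k=\gamma_{k+1}Y/\gamma_{k+2}Y$, and let $\alpha\in A_k$. Being class-preserving, $\alpha$ fixes $Y$ elementwise. By Lemma \ref{comm}, the map $u\mapsto u^{-1}\alpha(u)$ therefore induces a homomorphism $Q_k\to Y$, and this homomorphism determines $\Delta_k(D_\alpha)$. Since $Y$ is cyclic, $|\Hom(Q_k,Y)|\le|Q_k|$. Thus
\[\ell(E_k)\le\ell(E_k\cap K_k)+\ell(Q_k).\]
Now $\sum_k\ell(Q_k)=h$, because $\gamma_{n+2}\le Y$. Also $\log_p|A|=\log_p|A_0|+\sum_k\ell(E_k)$ and $\log_p|\gamma_2|=\ell(Y)+h$. It follows that
\[\delta(G)\ge\sum_{k=1}^ns_k+\log_p\frac{|Y|^d}{|A_0|}+\sum_{k=1}^n\ell\bigl(K_k/(E_k\cap K_k)\bigr).\]
The last two terms are non-negative, and both assertions follow.
\end{proof}

If $G$ is metabelian, the second term in \eqref{rec} vanishes for $j\ge2$. So $v_k=[v_1,a_2,\dots,a_k]$, and \eqref{inj} gives
\begin{equation}\label{sym}
K_k=\{D\mid[D(a),b]=[D(b),a]\text{ for all }a,b\in V\}\qquad(G\text{ metabelian}).
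\end{equation}

To estimate $s_k$ we extend scalars. Let $\xi=(\xi_{ij})$ be a $d\times d$ matrix of indeterminates, and let $\cO$ be the localization of $\mathbb Z[\xi_{ij}]$ at the prime ideal $(p)$. It is a discrete valuation ring with maximal ideal $p\cO$, and it is flat over $\mathbb Z$. Write $\tilde B=\cO\otimes B$ for an abelian group $B$. This operation preserves kernels, and it preserves the lengths of finite $p$-groups. All our brackets extend $\cO$-multilinearly, and \eqref{inj}, \eqref{rec} and \eqref{sym} remain valid. Since $\det\xi$ is a unit, the elements
\[y_i=\sum_j\xi_{ij}e_j\qquad(1\le i\le d)\]
form a basis of $\tilde V$.

Put $P_k=\Hom_\cO(\tilde W_k,\tilde Y)=\cO\otimes\Hom(W_k,Y)$. The module $P_0$ is generated by the identity map $\lambda$. By \eqref{inj}, $\tilde W_k$ is a module over $\cO/|Y|\cO\cong\tilde Y$. Duality over this ring shows that $\ell(P_k)=h_k$, and that the common kernel in $\tilde W_k$ of a submodule $Q\le P_k$ has length $h_k-\ell(Q)$. For $a\in\tilde V$ and $\phi\in P_{k-1}$, define $a\phi\in P_k$ by $(a\phi)(w)=\phi([w,a])$. Then
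\[(a_1\cdots a_k\lambda)(w)=[w,a_1,\dots,a_k],\]
and \eqref{inj} gives $P_k=y_1P_{k-1}+\dots+y_dP_{k-1}$ for $k\ge1$.

The advantage of the basis $y_1,\dots,y_d$ is its \emph{symmetry}. For $\sigma\in\mathrm{GL}_d(\mathbb Z)$, the substitution $\xi\mapsto\sigma\xi$ is an automorphism of $\cO$. It acts semilinearly on each $\tilde B$, and so preserves lengths of submodules. It respects the brackets, fixes $\lambda$, maps each $P_k$ onto itself, and sends $y_i$ to $\sum_j\sigma_{ij}y_j$. In particular, we may permute the $y_i$ at will.

For $J\subseteq\{1,\dots,d\}$ and $k\ge1$, let $P_k(J)$ be the span of all $y_{i_1}\cdots y_{i_k}\lambda$ with $i_1,\dots,i_k\in J$. By symmetry, the numbers
\[b_{j,k}=\ell(P_k(J))\quad\text{and}\quad m_{j,k}=\ell\Bigl(\sum_{i\in J}y_iP_{k-1}\Bigr)\]
depend only on $k$ and $j=|J|$. Both are $0$ for $j=0$, and both are $h_k$ for $j=d$.

\begin{lemma}\label{concave}
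The differences $m_{j+1,k}-m_{j,k}$ are non-increasing in $j$. Hence $m_{j,k}\ge\min(j,h_k)$.
\end{lemma}
\begin{proof}
By symmetry, the difference in question is the length of the image of $y_dP_{k-1}$ modulo $y_1P_{k-1}+\dots+y_jP_{k-1}$. This length cannot increase with $j$. So $m_{j,k}$ increases strictly until it reaches $h_k$.
\end{proof}

\begin{lemma}\label{flag}
We have $s_k\ge b_{1,k}+\dots+b_{d-1,k}-h_k$. If $G$ is metabelian, then $s_k\ge m_{1,k}+\dots+m_{d-1,k}-h_k$.
\end{lemma}
\begin{proof}
Let $K^{(j)}$ consist of the elements of $\tilde K_k$ which vanish on $y_1,\dots,y_j$. For $0\le j<d$, evaluation at $y_{j+1}$ embeds $K^{(j)}/K^{(j+1)}$ in $\tilde W_k$. If $D\in K^{(j)}$ and $i_1,\dots,i_k\le j$, then \eqref{rec} gives
\[0=\Delta_k(D)(y_{j+1},y_{i_1},\dots,y_{i_k})=[D(y_{j+1}),y_{i_1},\dots,y_{i_k}].\]
Hence $\ell(K^{(j)}/K^{(j+1)})\le h_k-b_{j,k}$. If $G$ is metabelian, then \eqref{sym} gives $[D(y_{j+1}),y_i]=0$ for $i\le j$, so this length is at most $h_k-m_{j,k}$. Summing over $j$ proves the lemma.
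\end{proof}

\section{Proof of Theorem A}

We treat three cases in turn.

\begin{prop}\label{four}
Let $G$ be metabelian, with $Y$ cyclic and $d\ge4$. Then $\delta(G)\ge(d-2)n$. If $d\ge5$ and equality holds, then $|\gamma_2:Y|=p^n$ and $|A_0|=|Y|^d$.
\end{prop}
\begin{proof}
Fix $k$, and write $m_j=m_{j,k}$. By Lemmas \ref{flag} and \ref{concave},
\begin{align*}
s_k&\ge m_1+\dots+m_{d-2}-(m_d-m_{d-1})\\
&\ge m_1+(d-3)m_2-(m_2-m_1)=2m_1+(d-4)m_2\ge d-2 .
\end{align*}
If $d\ge5$ and $s_k=d-2$, then $m_2=1$, and so $h_k=1$ by Lemma \ref{concave}. Now apply Proposition \ref{key}.
\end{proof}

For $d=3$ the number $s_1$ can vanish, and a further argument is needed.

\begin{prop}\label{three}
Let $G$ be metabelian, with $Y$ cyclic and $d=3$. Then $\delta(G)\ge n$.
\end{prop}
\begin{proof}
Put $I_k=y_3P_{k-1}\cap(y_1P_{k-1}+y_2P_{k-1})$. Lemma \ref{flag} gives
\[s_k\ge m_{1,k}+m_{2,k}-m_{3,k}=\ell(I_k)\ge0 .\]

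\smallskip\noindent{\bf Step 1.} {\it If $2\le k\le n$, then $s_k\ge1$, and $s_k=1$ implies $h_k=1$.}

Suppose that $\ell(I_k)\le1$. By \eqref{met} the operators $y_i$ commute. So the modules $M_{ij}=y_iy_jP_{k-2}$ satisfy $M_{ij}=M_{ji}$, and both $M_{13}$ and $M_{23}$ lie in $I_k$. These two have the same length by symmetry, and hence they are equal. Permuting the indices, we get $M_{12}=M_{13}=M_{23}$.

Now apply the substitution which sends $y_2$ to $y_2+y_3$ and fixes $y_1$ and $y_3$. It turns $M_{13}=M_{23}$ into $M_{13}=(y_2+y_3)y_3P_{k-2}$. Hence $M_{33}\le M_{13}$, and by symmetry $M_{11},M_{22}\le M_{13}$ as well. Therefore $P_k=\sum M_{ij}\le I_k$. Since $h_k\geq 1$, this gives $h_k=\ell(I_k)=1$, and Step 1 follows.

\smallskip
Assume from now on that $\delta(G)<n$. As $A$ is a $p$-group (its factors $A_k/A_{k-1}$ embed in $\Hom(V,W_k)$), this means $\delta(G)\le n-1$. By Step 1 and Proposition \ref{key},
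\[s_1=0,\qquad h_2=\dots=h_n=1,\qquad|A_0|=|Y|^3,\qquad K_1\le E_1 .\]
These conclusions hold for every choice of the minimal generating set.

Put $r=m_{1,1}\ge1$. As $I_1=0$, we have $m_{3,1}-m_{2,1}=r$, and so $h_1=3r$ by Lemma \ref{concave}. Moreover, $P_1$ is a sum of three modules of length $r$, so $p^rW_1=0$. Let $\Omega=\{y\in Y\mid y^{p^r}=1\}$. Using \eqref{inj} and comparing orders, we see that
\begin{equation}\label{onto}
w\mapsto([w,x_1],[w,x_2],[w,x_3])\ \text{ is an isomorphism of $W_1$ onto $\Omega^3$.}
\end{equation}

\smallskip\noindent{\bf Step 2.} {\it $Y_1\le\gamma_2^p\gamma_3$.}

Let $N$ be a subgroup of index $p$ in $\gamma_2$ which contains $\gamma_3$, and let $w\in Y_1$. We must show that $w\in N$. Commutation in $G/N$ defines an alternating form on the $3$-dimensional space $G/\Phi(G)$. This form has a non-zero radical, so we may choose the generators with $x_1$ central modulo $N$. Then every element of $A$ fixes $x_1N$. As $|A_0|=|Y|^3$, this gives $Y\le N$.

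Choose a symmetric $3\times3$ matrix $(\beta_{ij})$ over $\Omega$ with $\beta_{1j}=[w,x_j]$. By \eqref{onto} there is $D\in\Hom(V,W_1)$ with $[D(e_i),e_j]=\beta_{ij}$, and then $D(e_1)=wY$. By \eqref{sym}, $D\in K_1\le E_1$. So some element of $A$ sends $x_1$ into $x_1wY$. Hence $w\in N$.

\smallskip\noindent{\bf Step 3.} {\it The contradiction.}

The group $G/Y_1$ has class at least $n$, and its commutator subgroup has order $p^{n-1}$. Hence $|\gamma_2:\gamma_3Y_1|\le p$. By Step 2, $\gamma_2/\gamma_2^p\gamma_3$ has order $p$. After renumbering the generators, we may therefore assume that $u=[x_1,x_2]$ generates $\gamma_2$ as a module over the commutative ring $\mathbb Z[G/\gamma_2]$.

Write this module additively, with $[x_2,x_3]=u\rho_1$ and $[x_3,x_1]=u\rho_2$. By \eqref{met}, the element
\[\theta=(x_1-1)\rho_1+(x_2-1)\rho_2+(x_3-1)\]
annihilates $u$, and hence annihilates $\gamma_2$. But by \eqref{onto} some $w\in Y_1$ commutes with $x_1$ and $x_2$ and not with $x_3$. For this element $w\theta\ne0$, a contradiction.
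\end{proof}

In the third case the operators $y_i$ need not commute.

\begin{prop}\label{many}
Let $Y$ be cyclic, $n\ge2$ and $d>3n$. Then $\delta(G)\ge(d-2)n$.
\end{prop}
\begin{proof}
Put $P(J)=\bigoplus_{k=1}^nP_k(J)$, and let $b_j$ be its length when $|J|=j$. Then $b_0=0$ and $b_d=h$. Proposition \ref{key} and Lemma \ref{flag} give
\begin{equation}\label{sum}
\delta(G)\ge b_1+\dots+b_{d-1}-h .
\end{equation}

Suppose first that $h\le d-2$, and put $r=h-n\ge0$. Then $h_k\le r+1$ for $1\le k\le n$. If $|J|\ge r+1$, Lemma \ref{concave} gives $\sum_{i\in J}y_iP_{k-1}=P_k$ for all these $k$, and so $P_k(J)=P_k$ by induction. Thus $b_j=h$ for $j\ge r+1$, and \eqref{sum} yields
\[\delta(G)\ge(d-2-r)h=(d-2)n+r(d-2-h)\ge(d-2)n .\]

Now suppose that $h\ge d-1$. We need two estimates. For the first, assume that $b_j=b_{j+1}$, and let $|J|=j$. Then $P(J\cup\{i\})=P(J)$ for every $i$. So $P_0\oplus P(J)$ is stable under all the $y_i$, and $b_j=h$. It follows that $b_j\ge j$ for $j\le d-1$.

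For the second estimate, list in any order the words $\omega$ of lengths $1,\dots,n$ in the letters $y_1,\dots,y_d$. Let $\nu(\omega)$ be the length of $\cO\omega\lambda$ modulo the span of the earlier elements $\omega'\lambda$. These weights add up to $h$. The length of $P(J)$ is at least the total weight of the words whose letters are all indexed by $J$, since deleting earlier words cannot decrease the contribution of a word.

Let $\nu_i$ be the total weight of the words containing $y_i$. Each word has at most $n$ letters, so $\sum_i\nu_i\le nh$. Hence the smallest $\nu_i$ is at most $nh/d$, and the two smallest add up to at most $2nh/d$. Omitting the corresponding letters, we obtain
\[b_{d-1}+b_{d-2}\ge h\Bigl(1-\frac nd\Bigr)+h\Bigl(1-\frac{2n}d\Bigr)\ge h .\]
Since $d-3\ge3n-2\ge2n$, the two estimates and \eqref{sum} give
\[\delta(G)\ge1+2+\dots+(d-3)=\frac{(d-2)(d-3)}2\ge(d-2)n .\qedhere\]
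\end{proof}

\begin{proof}[Proof of Theorem A]
For $d=2$ every assertion reduces to \eqref{basic}, so let $d\ge3$. In proving (ii) we may assume that $Y$ is cyclic, by Lemmas \ref{quot} and \ref{reduce}. If $G$ is metabelian, apply Proposition \ref{four} or \ref{three}. If it is not, then $c\ge4$, because $G''\le\gamma_4$, and Proposition \ref{many} applies.

Part (iii) follows from Lemma \ref{quot} on applying (ii) to $G/G''$, which has class at least $3$, and to $G/\gamma_{c'+1}$. Part (i) follows from the first statement of (iii).
\end{proof}

\section{Groups attaining the bound}

We begin by interpreting the conditions of Theorem B. In this section $Y$ need not be cyclic, and the following lemma holds for every $d$.

\begin{lemma}\label{suff}
Condition {\rm (c)} holds if and only if $|A_0|=|Y|^d$. If $G$ is metabelian and satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}, then equality holds in \eqref{main}, and $A=\Inn(G)A_0$.
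\end{lemma}
\begin{proof}
Suppose that $|A_0|=|Y|^d$. Let $x\notin\Phi(G)$ and $y\in Y$. As $x$ belongs to a minimal generating set, some $\alpha\in A_0$ sends $x$ to $xy$. This $\alpha$ fixes $\gamma_2$ elementwise, so it sends $x^mu$ to $x^muy^m$. Hence (c) holds.

Conversely, assume (c). Choose the $x_i$ so that their images form a basis of the abelian group $G/\gamma_2$, with orders $q_i$. Taking $x=x_i$, $m=q_i$ and $u=x_i^{-q_i}$ in (c), we get $Y^{q_i}=1$. So $|\Hom(G,Y)|=|Y|^d$. Every $g\in G$ can be written as $x^mu$ with $x$, $m$, $u$ as in (c). For $f\in\Hom(G,Y)$ we then have $f(g)=f(x)^m\in[g,G]$. Thus the endomorphism $g\mapsto gf(g)$ sends each element to a conjugate, and so lies in $A_0$. Hence $|A_0|=|Y|^d$.

Finally, conjugation by $g$ lies in $A_0$ exactly when $g\in\Z_2$. Therefore
\begin{equation}\label{inn}
|\Inn(G)A_0:A_0|=|G:\Z_2| .
\end{equation}
Under (a), (b) and (c) this gives $|\Inn(G)A_0|=p^{2n}|Y|^d=|\gamma_2|^d/p^{(d-2)n}$. By Theorem A, the group $A$ is no larger.
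\end{proof}

\begin{proof}[Proof of Theorem B]
In view of Lemma \ref{suff}, it remains to assume that $\delta(G)=(d-2)n$ and to prove (a), (b) and (c).

\smallskip\noindent{\bf Step 1.} {\it Conditions {\rm (a)} and {\rm (c)} hold.}

Take $N$ as in Lemma \ref{reduce}, and put $X/N=\gamma_2(G/N)\cap\Z(G/N)$. By Lemma \ref{quot} and Proposition \ref{four} we have $\delta(G/N)=\delta(G)$. So $|A(N)|=|N|^d$, and $A$ maps onto $\Aut_c(G/N)$. The equality case of Proposition \ref{four} now gives
\[|\gamma_2:X|=p^n\quad\text{and}\quad|A(X)|=|X|^d .\]
Thus, for any minimal generating set and any $w_i\in X$, the assignment $x_i\mapsto x_iw_i$ extends to an element of $A$. In particular $X\subseteq[x_i,G]$. Also $G/X$ has class at least $n+1$, so $|\gamma_2:\gamma_3X|=p$.

We claim that $X$ is central. Otherwise choose a normal subgroup $L$ of $G$ which has index $p$ in the commutator subgroup $[X,G]$. Choose $w\in X$ so that the homomorphism $g\mapsto[w,g]L$ is non-trivial, and choose the generators so that $x_2,\dots,x_d$ lie in its kernel. For $j=2,3$, let $\alpha_j\in A(X)$ send $x_j$ to $x_jw$ and fix the other generators.

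Apply Lemma \ref{comm} to $G/L$ with $k=1$. It shows that $\mu_j(u)=u^{-1}\alpha_j(u)L$ defines a homomorphism $\gamma_2\to[X,G]/L$ which is trivial on $\gamma_3$. Among the commutators $[x_a,x_b]$ with $a<b$, it is non-trivial on $[x_1,x_j]$ and on no other. So $x_4$ is central modulo $\ker\mu_j$, and $X\subseteq[x_4,G]\subseteq\ker\mu_j$. Hence $\ker\mu_2$ and $\ker\mu_3$ are distinct proper subgroups of $\gamma_2$ containing $\gamma_3X$. This contradicts $|\gamma_2:\gamma_3X|=p$, and the claim follows.

Clearly $Y\le X$, so $X=Y$. This proves (a), and (c) follows from Lemma \ref{suff}.

\smallskip
We now know that $|W_k|=p$ for $1\le k\le n$, that $Y_{n-1}=\gamma_3Y$, and that $|A:A_0|=p^{2n}$. For $g\notin\Z_{c-1}$, call $x$ a \emph{partner} of $g$ if $[g,x]\notin Y_{n-1}$ and $x\notin\C_G(Y_1)$. Partners exist, since $G$ is not a union of two proper subgroups. For a partner $x$ we have $\gamma_2=\gen{[g,x]}\gamma_3Y$, and
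\begin{equation}\label{partner}
w\mapsto[w,x]\ \text{ is injective from $W_k$ to $W_{k-1}$}\qquad(1\le k\le n).
\end{equation}
For $k=1$ this holds by the choice of $x$. If $k\ge2$ and $0\ne w\in W_k$, then $[w,a]\ne0$ for some $a$, and $[w,x,a]=[w,a,x]\ne0$ by induction.

\smallskip\noindent{\bf Step 2.} {\it If $g\notin\Z_{c-1}$, then $[g,G]Y=\gamma_2$.}

Let $x$ be a partner of $g$. We show that the stabilizer in $A$ of the pair $(gY,xY)$ is $A_0$. Suppose that $\alpha\in A_k$ fixes this pair, where $k\ge1$. Then $D_\alpha(g)=D_\alpha(x)=0$. By Lemma \ref{comm}, $\alpha$ fixes $[g,x]$ and every element of $\gamma_3$ modulo $Y_{k-2}$. It also fixes $Y$ elementwise, so it fixes every element of $\gamma_2$ modulo $Y_{k-2}$. Applying the same lemma to $[a,x]$, we get $[D_\alpha(a),x]=0$ for all $a\in G$. By \eqref{partner}, $D_\alpha=0$, that is, $\alpha\in A_{k-1}$. Repeating this gives $\alpha\in A_0$.

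The orbit of the pair therefore has $p^{2n}=|\gamma_2/Y|^2$ elements. So it consists of all pairs $(guY,xvY)$ with $u,v\in\gamma_2$, and Step 2 follows.

\smallskip\noindent{\bf Step 3.} {\it Some $g\notin\Z_{c-1}$ centralizes $\gamma_2/Y$.}

Choose $g\notin\Z_{c-1}$ centralizing $\gamma_2/Y_k$, with $k\ge0$ as small as possible. Then $k\le n-1$. Suppose that $k\ge1$. Let $x$ be a partner of $g$, and put $u=[g,x]$. The group $\gamma_2$ is generated by $Y$ and the conjugates of $u$, and $G$ acts on it through an abelian group. So an element $t$ centralizes $\gamma_2/Y_{k-1}$ as soon as $[u,t]\in Y_{k-1}$.

If $k=n-1$, the elements $t$ with $[u,t]\in Y_{k-1}$ form the kernel of a homomorphism $G\to W_{n-1}$. This kernel has index at most $p$. It is not contained in $\Z_{c-1}$, as $G/\Z_{c-1}$ is not cyclic. This contradicts the choice of $k$.

So $k\le n-2$. By Step 2 there is $t$ with $[g,t]\in Y_{k+1}-Y_k$. Replacing $t$ by $g^it$ does not change $[g,t]$, so we may also assume that $[x,t]\in Y_{n-1}=\gamma_3Y$. By the first identity in \eqref{met}, $g$ centralizes $\gamma_3$ modulo $Y_{k-1}$. Hence $[x,t,g]\in Y_{k-1}$. On the other hand, $[t,g,x]\in Y_k-Y_{k-1}$ by \eqref{partner}. The second identity in \eqref{met} now gives $[u,t]\in Y_k-Y_{k-1}$.

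As $|W_k|=p$, some $g'=gt^j$ satisfies $[u,g']\in Y_{k-1}$. Moreover $[g',x]\equiv u$ modulo $Y_{n-1}$, so $g'\notin\Z_{c-1}$. This again contradicts the choice of $k$. Hence $k=0$.

\smallskip\noindent{\bf Step 4.} {\it Condition {\rm (b)} holds.}

Take $g$ as in Step 3, and let $H/Y$ be the centralizer of $gY$ in $G/Y$. By Step 2, $|G:H|=p^n$. The group $H$ contains $\gamma_2\Z_2$, and $|\gamma_2\Z_2:\Z_2|=|\gamma_2:Y_1|=p^{n-1}$. It also contains $g$, which lies outside $\gamma_2\Z_2\le\Z_{c-1}$. Hence $|G:\Z_2|\ge p^{2n}$. The reverse inequality follows from \eqref{inn}.
\end{proof}

\section{Examples}

Let $c\ge3$, and let $R$ be one of the rings
\[R_1=\mathbb Z/p^c\mathbb Z,\qquad R_2=\mathbb Z[\pi]/(\pi^c),\quad\text{where }\pi=\sqrt p .\]
Then $R$ is a local ring of order $p^c$ whose ideals are the powers of its maximal ideal $\fm$, and $|R/\fm|=p$. Let $U=1+\fm$ act on $R$ by multiplication, and put $H=R\rtimes U$. This is a metabelian $p$-group with $\gamma_i(H)=\fm^{i-1}$ for $i\ge2$. So it has class $c$, and $d(H)=1+d(U)$. Furthermore
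\[\Z(H)=\fm^{c-1},\qquad\Z_2(H)=\fm^{c-2}\rtimes(1+\fm^{c-1}).\]
For $s\ge1$, let $G_s$ be the central product of $H$ with an extraspecial group of order $p^{2s+1}$, the two centers being identified. Put $G_0=H$.

\begin{lemma}\label{ex}
The group $G_s$ is metabelian of class $c$, it has $d(G_s)=1+d(U)+2s$, and it gives equality in \eqref{main}.
\end{lemma}
\begin{proof}
Only the last statement needs proof. We have $\gamma_2(G_s)=\fm$ and $Y=\Z(G_s)=\fm^{c-1}$, while $|G_s:\Z_2(G_s)|=|H:\Z_2(H)|=p^{2(c-2)}$. So (a) and (b) hold.

Let $g=(v,t)\in H$ be non-central. If $t\ne1$, then $[g,H]$ contains the non-zero ideal $(t-1)R$. If $t=1$, it contains the non-zero ideal $v\fm$. In either case it contains $Y$. The same holds for non-central elements of the extraspecial factor. Hence $Y\subseteq[g,G_s]$ for every non-central $g\in G_s$. As $|Y|=p$, this gives (c), and Lemma \ref{suff} applies.
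\end{proof}

\begin{proof}[Proof of Theorem C]
For $R_1$ it is well known that $d(U)=1$ if $p$ is odd, and $d(U)=2$ if $p=2$. For $R_2$ we find $d(U)$ by counting the solutions $a\in\fm$ of $(1+a)^p=1$.

Let $p$ be odd. If $a\in\mathbb Z[\pi]$ has $\pi$-adic valuation $i\ge1$, then $(1+a)^p-1$ has valuation $i+2$. Indeed, the term $pa$ has smaller valuation than the others unless $p=3$ and $i=1$, and in that case $3a+a^3\equiv6a$ modulo $\pi^4$. So the solutions form the ideal $\fm^{c-2}$, and $d(U)=2$. Lemma \ref{ex} now covers all even $d\ge2$ by means of $R_1$, and all odd $d\ge3$ by means of $R_2$.

Let $p=2$. The ring $R_1$ covers all odd $d\ge3$. In $R_2$ the equation is $a(a+2)=0$. If $c=3$, its solutions form $\fm^2$, so $d(U)=1$. If $c\ge5$, they form the two distinct cosets $\fm^{c-2}$ and $-2+\fm^{c-2}$, so $d(U)=3$. This covers all even $d\ge4$ when $c\ne4$.

There remains $p=d=2$, for which we use one of the metacyclic groups in \cite[Section 1]{Y14}. Put $R=\mathbb Z/4^c\mathbb Z$ and $G=R\rtimes(1+4R)$. This group has class $c$, and $|G:\Z(G)|=4^{2(c-1)}=|\gamma_2(G)|^2$.
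\end{proof}

\section{Arbitrary finite groups}

The automorphism count in the next lemma is a standard one in the study of generators of finite groups; compare \cite{DL}. We use the fact that every finite simple group is generated by two elements \cite{AG}. This is the only place where the classification of finite simple groups enters.

\begin{lemma}\label{mono}
Let $G$ be a finite non-nilpotent group all of whose proper quotients are nilpotent. Then $G$ has a unique minimal normal subgroup $S$. It satisfies $S\le\gamma_2(G)$, $|S|\ge3$ and $|A(S)|\le|S|(|S|-1)$.
\end{lemma}
\begin{proof}
Two distinct minimal normal subgroups would embed $G$ in a nilpotent group. So $S$ is unique, and $S\le\gamma_2(G)$. Since $G$ is not nilpotent, $\Z(G)=\Phi(G)=1$. In particular $|S|\ge3$.

Suppose that $S$ is abelian. A maximal subgroup $T$ not containing $S$ is a complement to $S$. It is nilpotent, and it acts faithfully and irreducibly on $S$, so its order is prime to $|S|$. Each $\alpha\in A(S)$ induces a $T$-module automorphism of $S$. By Schur's lemma there are at most $|S|-1$ of these. If $\alpha$ is trivial on $S$, it is determined by the complement $\alpha(T)$. By the Schur--Zassenhaus theorem there are at most $|S|$ complements. The bound follows.

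Suppose that $S=T^k$, with $T$ non-abelian simple. Then $\C_G(S)=1$, so $G$ and $A(S)$ embed in $\Aut(S)$, and both contain $\Inn(S)$. The group $A(S)/\Inn(S)$ centralizes $G/S$ in $\Out(S)=\Out(T)\wr\mathrm{Sym}(k)$. As $G/S$ is transitive on the $k$ coordinates, an element of this centralizer is determined by the image of the first coordinate and by its entry there. So the centralizer has order at most $k|\Out(T)|$. Since $T$ is generated by two elements, $|\Aut(T)|<|T|^2$. Hence $k|\Out(T)|\le k(|T|-1)\le|S|-1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Note that $d\ge2$. If $G$ is not nilpotent, it has a quotient as in Lemma \ref{mono}. Put $q=|S|\ge3$ for this quotient. Two applications of Lemma \ref{quot} give
\[\frac{|\Aut_c(G)|}{|\gamma_2(G)|^d}\le\frac{q-1}{q^{d-1}}<1 .\]
For $d\ge3$ the middle term decreases as $q\geq 3$ grows, so it is at most $2/3^{d-1}\le2^{2-d}$. This proves (ii), and it proves (i) for non-nilpotent groups.

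If $G$ is nilpotent, it has a Sylow $p$-subgroup $P$ of class at least $3$. This subgroup is also a quotient of $G$, so $r=d(P)\le d$. By Lemma \ref{quot} and Theorem A(i),
\[\frac{|\Aut_c(G)|}{|\gamma_2(G)|^d}\le\frac{|\Aut_c(P)|}{|\gamma_2(P)|^d}\le p^{2-r}|\gamma_2(P)|^{r-d}\le p^{2-d}\le2^{2-d}.\]

The bound in (i) is attained by the groups of Theorem C with $p=2$ and $c=3$. The bound in (ii) is attained by $\mathrm{Sym}(3)\times(\mathbb Z/2\mathbb Z)^{d-1}$, for which $|\Aut_c(G)|=6$ and $|\gamma_2(G)|=3$.
\end{proof}

\end{document}
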